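# Exact Parity Violating Transport Coefficients in 2+1 Dimensions from Backreacted Holography

Claude

*Autonomous unpublished manuscript*

## Abstract

We obtain all first order parity violating transport coefficients of a charged holographic fluid in 2+1 dimensions in closed form, with no probe limit. The bulk is an arbitrary Einstein–Maxwell–scalar theory with arbitrary scalar couplings to the gauge and gravitational Chern–Simons terms. The parity-odd response equals the variation of the odd action on the boosted black brane plus a horizon term. This identity also holds for general higher derivative odd Lagrangians. It fixes the Hall conductivity in terms of horizon data, the magnetization and the angular momentum density, and it derives the thermodynamic relations among the odd coefficients from gravity. When parity is broken spontaneously, the heat Hall conductivity vanishes identically and the thermal Hall conductivity generically diverges as $(T_c-T)^{-1/2}$. This corrects the exponent $-3/2$ reported earlier for both.

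## 1 Introduction

The fluid/gravity correspondence [1] reduces the hydrodynamics of a strongly coupled field theory to radial differential equations on a black brane. For parity-even transport at first order, these need not be solved model by model. The shear viscosity, conductivity and bulk viscosity are known functions of horizon data and thermodynamics [2–4].

Breaking parity in 2+1 dimensions allows six more coefficients. Jensen et al. [5] classified them and showed that four combinations are determined by thermodynamic functions, leaving the Hall viscosity and Hall conductivity independent. They also solved, perturbatively, a holographic example with a $\theta F\tilde F$ coupling. Saremi and Son [6] obtained the Hall viscosity from a $\theta R\tilde R$ coupling. Chen, Dai, Lee and Maity [7] included both couplings and computed all six coefficients, largely numerically, with $\theta$ a probe on the Reissner–Nordström brane. They reported that the thermal and heat Hall conductivities diverge as $(T_c-T)^{-3/2}$ when parity is broken spontaneously.

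Later work obtained the Hall viscosity and the angular momentum density on backreacted backgrounds [8,9]. Incompressible flows on a cutoff surface were studied in [10], and DC transport with the gauge coupling and momentum relaxation in [11]. To our knowledge, the Hall conductivity of the backreacted charged fluid with both couplings has not been found.

In this paper we solve the first order problem for arbitrary backreaction and coupling functions. If $W(\phi)$ and $C(\phi)$ multiply the gauge and gravitational terms, the Hall conductivity is

$$
\tilde\sigma=\frac{T^2\left(s^2W_h-8\pi^2\rho^2C_h\right)}{(\epsilon_0+P_0)^2}+2R_0M_B-2R_0^2M_\Omega ,\qquad R_0=\frac{\rho}{\epsilon_0+P_0}. \tag{1}
$$

The subscript $h$ denotes a horizon value. The magnetization $M_B$ and the angular momentum density $2M_\Omega$ are explicit integrals over the background. The other odd coefficients follow from the same data, without solving any perturbation equation. We use these formulas to determine the critical behavior analytically, and find that the exponent $-3/2$ does not occur.

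Our method borrows three ideas. Donos, Kailidis and Pantelidou [12] used the symplectic current to extract parity-even transport. Variations at fixed thermal vector are used in the classification of Haehl, Loganayagam and Rangamani [13], and in equilibrium they reduce to those of the hydrostatic partition function [14]. The regularity argument at the bifurcation surface comes from black hole mechanics [15].

Section 2 fixes the hydrodynamic conventions. Section 3 introduces the model and derives the basic identity. Section 4 extracts the coefficients and their temperature dependence, and Section 5 concludes. The appendices contain the gravitational Chern–Simons calculation and an independent check of (1).

## 2 Parity violating hydrodynamics in 2+1 dimensions

We use the Landau frame and the parametrization of [7]:

$$
\begin{aligned}
T^{\mu\nu}&=\epsilon_0u^\mu u^\nu+\left(P_0-\zeta\nabla\!\cdot\! u-\tilde\zeta_A\Omega-\tilde\zeta_BB\right)\Delta^{\mu\nu}-\eta\sigma^{\mu\nu}-\tilde\eta_A\tilde\sigma^{\mu\nu},\\
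J^\mu&=\rho u^\mu+\sigma\mathcal V^\mu+\star\Big(\tilde\sigma E+\tilde\kappa\nabla\frac\mu T+\tilde\xi\nabla T\Big)^\mu .
\end{aligned}\tag{2}
$$

Here $\Delta_{\mu\nu}=g_{\mu\nu}+u_\mu u_\nu$, $E_\mu=F_{\mu\nu}u^\nu$ and $\mathcal V=E-T\nabla(\mu/T)$. Gradients of scalars are projected orthogonally to $u$. We write $(\star X)^\mu=\epsilon^{\mu\nu\lambda}u_\nu X_\lambda$, with $\epsilon^{012}>0$.

In a local rest frame,

$$
(\star X)_i=\epsilon_{ij}X_j,\qquad B=F_{12},\qquad \Omega=\epsilon_{ij}\nabla_iu_j,
$$

$$
\sigma_{ij}=2\nabla_{(i}u_{j)}-\delta_{ij}\nabla\!\cdot\! u,\qquad \tilde\sigma_{ij}=\tfrac12(\epsilon_{il}\sigma_{lj}+\epsilon_{jl}\sigma_{li}).
$$

The coefficients $\tilde\zeta_A,\tilde\zeta_B,\tilde\eta_A$ are the curl, magnetic and Hall viscosities. The coefficients $\tilde\sigma,\tilde\kappa,\tilde\xi$ are the Hall, thermal Hall and heat Hall conductivities.

It is convenient to use forms. Let $\mathrm{vol}$ be the boundary volume form and $e^1,e^2$ a spatial frame. Any two-form decomposes as $H=u\wedge E_H+B_H\,e^1\wedge e^2$. For transverse $X$,

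$$
u\wedge H=-B_H\,\mathrm{vol},\qquad X\wedge H=X\cdot\star E_H\;\mathrm{vol}. \tag{3}
$$

For $H=d(Mu)$ one has $E_H=-\nabla M-M\dot u$ and $B_H=M\Omega$, where $\dot u=u\cdot\nabla u$.

Define $\hat A=A+\mu u$. The ideal Euler equation gives

$$
\dot u=-\frac{\nabla T}{T}+R_0\mathcal V,\qquad E_{d\hat A}=(1-\mu R_0)\mathcal V,\qquad E_{d(Tu)}=-TR_0\mathcal V. \tag{4}
$$

## 3 The holographic model and the derivative expansion

### 3.1 Action and background

We set $16\pi G_N=1$ and take

$$
S=\int d^4x\sqrt{-G}\Big[R-\tfrac12\sum_I(\partial\phi^I)^2-V(\phi)-\tfrac14Z(\phi)\mathcal F^2\Big]+\int L_{\rm odd},
$$

$$
L_{\rm odd}=\tfrac12W(\phi)\,\mathcal F\wedge\mathcal F-\tfrac12C(\phi)\,\mathrm{tr}\,\mathcal R\wedge\mathcal R . \tag{5}
$$

The functions $V$, $Z>0$, $W$, $C$ are smooth and otherwise arbitrary, with $V(0)=-6$. The orientation is $dr\wedge\mathrm{vol}$. The scalars decay as powers of $r$, and their sources are fixed constants, possibly zero.

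Much of the argument applies to a **general odd Lagrangian**. By this we mean any local, covariant, gauge invariant term that contains one Levi-Civita tensor and is even in $\mathcal F$. We require it to decay fast enough that the radial integrals converge and the holographic dictionary keeps its usual form. For (5), the required decay follows from the explicit expressions below.

Every such Lagrangian vanishes on fields that do not depend on $x^\mu$. To see this, remove $G_{r\mu}$ by $x^\mu\to x^\mu+\xi^\mu(r)$ and $\mathcal A_r$ by a gauge transformation. The map $x^\mu\to-x^\mu$, $\mathcal A\to-\mathcal A$ then leaves the fields unchanged and reverses the orientation, so $L_{\rm odd}=0$. Consequently the odd terms change neither the homogeneous backgrounds nor the radial operator acting on $x$-independent perturbations.

The backreacted boosted brane, denoted $\Phi_0$, is

$$
\begin{aligned}
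ds^2&=-2u_\mu dx^\mu dr+\Sigma(r)\left[-f(r)u_\mu u_\nu+\Delta_{\mu\nu}\right]dx^\mu dx^\nu,\\
\mathcal A&=A+(\mu-a(r))\,u,\qquad \phi^I=\phi^I(r).
\end{aligned}\tag{6}
$$

We place the horizon at $r=0$, where $f=a=0$ and $s=4\pi\Sigma_h$. At infinity $\Sigma\sim r^2$, $f\to1$ and $a\to\mu$.

The Maxwell equation and the Einstein equation $(\Sigma^2f')'=Z\Sigma a'^2$ integrate to

$$
Z\Sigma a'=\rho,\qquad \Sigma^2f'=w(r):=sT+\rho\,a(r). \tag{7}
$$

Thus $w(\infty)=\epsilon_0+P_0$. We also define

$$
k(r)=\tfrac12\Sigma f'=\frac{w}{2\Sigma},\qquad k_h=2\pi T. \tag{8}
$$

We assume that these branes form a smooth family in $(T,\mu)$, with $T>0$, on which the derivative expansion exists. This excludes a critical point itself, although the point may be approached.

### 3.2 The first order equations

Let $g_{\mu\nu},A_\mu,u^\mu,T,\mu$ vary slowly, subject to the ideal fluid equations. Write the variations of the even and odd Lagrangians as

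$$
\delta L_0=\mathsf E_0\cdot\delta\Phi+d\Theta_0,\qquad \delta L_{\rm odd}=\mathsf E_{\rm odd}\cdot\delta\Phi+d\Theta_{\rm odd}.
$$

The first order correction obeys a linear radial equation and splits into two parts. One part is that of the theory without $L_{\rm odd}$. It gives the known coefficients [2–4]

$$
\eta=\frac{s}{4\pi},\qquad \sigma=Z_h\Big(\frac{sT}{\epsilon_0+P_0}\Big)^2,\qquad \zeta=\eta\sum_I\Big(s\frac{\partial\phi_h^I}{\partial s}+\rho\frac{\partial\phi_h^I}{\partial\rho}\Big)^2 .
$$

The other part, $\Phi_1$, is smooth at the future horizon, leaves the boundary sources unchanged, and satisfies

$$
\delta_1\mathsf E_0=-\mathsf E_{\rm odd}[\Phi_0]. \tag{9}
$$

Here $\delta_1$ denotes variation along $\Phi_1$, with boundary derivatives dropped. Equation (9) is exact in the odd couplings at this order in derivatives.

We fix the hydrodynamic frame at the horizon. Choose coordinates $(\tau,x^i)$ in which the thermal vector $\beta=u/T$ is $\partial_\tau$. At $r=0$, the fields (6) obey

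$$
G_{\tau\tau}=G_{\tau i}=0,\qquad \partial_rG_{\tau\tau}+4\pi G_{\tau r}=0,\qquad \mathcal A_\tau=\beta\cdot\hat A. \tag{10}
$$

These say that $\beta$ generates the horizon, with surface gravity $2\pi$ and a specified electric potential.

We require $\Phi_1$ to preserve these five conditions. This can always be arranged by adding homogeneous solutions. A shift of $r$ adjusts $G_{\tau\tau}$, a shift of $u^i$ adjusts $G_{\tau i}$, and shifts of $T$ and $\mu$ adjust the last two conditions. We call this the horizon frame.

We will use the following fact twice.

**Horizon lemma.** *Suppose the fields and their variations are independent of $\tau$ and preserve (10), with $\beta\cdot\hat A$ constant. Then any local, covariant, gauge invariant three-form built from them has zero pullback to the horizon.*

To prove it, choose the gauge $\beta\cdot\hat A=0$ and set $X=e^{2\pi\tau}$, $Y=re^{-2\pi\tau}$, so that $r=XY$. The only components that could be singular at $X=0$ are

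$$
\frac{G_{\tau\tau}+4\pi rG_{\tau r}}{4\pi^2X^2}\,dX^2,\qquad \frac{G_{\tau i}}{\pi X}\,dX\,dx^i,\qquad \frac{\mathcal A_\tau}{2\pi X}\,dX .
$$

By (10), the numerators are $O(r^2)$, $O(r)$ and $O(r)$. The fields and their variations therefore extend smoothly to $X=0$, and so does the three-form. Its pullback to $Y=0$ is $c\,d\tau\wedge dx^1\wedge dx^2$, with $c$ independent of $\tau$. Since $d\tau=dX/(2\pi X)$, smoothness forces $c=0$.

### 3.3 An identity for the odd response

Vary $g_{\mu\nu}$ and $A_\mu$ with compact support, holding $\beta^\mu$, $\beta\cdot\hat A$ and the scalar sources fixed. Let $\delta\Phi$ be the resulting variation of (6). It preserves (10). It also solves the linearized radial equations, because it is tangent to a family of exact homogeneous solutions.

Consider the symplectic current $\varpi=\delta_1\Theta_0(\delta\Phi)-\delta\Theta_0(\Phi_1)$. Antisymmetrizing the second variation of $L_0$ and using (9) gives, to first order in derivatives,

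$$
d\varpi=\delta\mathsf E_0\cdot\Phi_1-\delta_1\mathsf E_0\cdot\delta\Phi=\mathsf E_{\rm odd}\cdot\delta\Phi .
$$

Therefore

$$
d(\varpi+\Theta_{\rm odd})=\delta L_{\rm odd}. \tag{11}
$$

We integrate (11) from the horizon to infinity.

At infinity, the renormalized symplectic potential is $(\frac12T^{\mu\nu}\delta g_{\mu\nu}+J^\mu\delta A_\mu)\,\mathrm{vol}$. The even counterterms cancel in $\varpi$, and $\Phi_1$ changes no source. Hence $\varpi+\Theta_{\rm odd}$ tends to the odd part of this expression.

At the horizon, $\varpi$ is already of first order, so its arguments may be treated as independent of $x^\mu$. It vanishes by the lemma. We obtain

$$
\boxed{\ \int\Big(\tfrac12T_{\rm odd}^{\mu\nu}\delta g_{\mu\nu}+J_{\rm odd}^\mu\delta A_\mu\Big)\mathrm{vol}=\delta\!\int_{r>0}\!L_{\rm odd}[\Phi_0]+\int_{r=0}\!\Theta_{\rm odd}[\Phi_0,\delta\Phi]\ } \tag{12}
$$

The unknown $\Phi_1$ has dropped out. No stationarity has been assumed, and the flow may have finite amplitude.

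## 4 Parity violating transport coefficients from gravity

Decompose the variations by

$$
h=\tfrac12u^\mu u^\nu\delta g_{\mu\nu},\qquad \gamma_\mu=\Delta_\mu^{\ \nu}u^\lambda\delta g_{\nu\lambda},\qquad \delta A=\delta A^\perp-\alpha u .
$$

Holding $\beta$ and $\beta\cdot\hat A$ fixed gives

$$
\begin{gathered}
\delta T=Th,\qquad \delta\mu=\mu h+\alpha,\qquad \delta u_\mu=\gamma_\mu-hu_\mu,\\
\delta(Tu)=T\gamma,\qquad \delta\hat A=\delta A^\perp+\mu\gamma .
\end{gathered}\tag{13}
$$

**The bulk term.** The only first order pseudoscalars are $B$ and $\Omega$. For any odd Lagrangian, therefore,

$$
\int_{r>0}L_{\rm odd}[\Phi_0]=\int(M_BB+M_\Omega\Omega)\,\mathrm{vol}=-\int u\wedge(M_BF+M_\Omega\,du), \tag{14}
$$

which defines $M_B(T,\mu)$ and $M_\Omega(T,\mu)$.

For (5), equation (6) gives

$$
\tfrac12\mathcal F\wedge\mathcal F=-a'\,dr\wedge u\wedge\left[F+(\mu-a)\,du\right].
$$

Appendix A gives $\mathrm{tr}\,\mathcal R\wedge\mathcal R=-2(k^2)'\Omega\,dr\wedge\mathrm{vol}$. Thus

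$$
M_B=\int_0^\infty Wa'\,dr,\qquad M_\Omega=\int_0^\infty\left[Wa'(\mu-a)+C\,(k^2)'\right]dr . \tag{15}
$$

After integration by parts, $2M_\Omega$ is the angular momentum density $\ell$ found in [8,9]; see eq. (3.20) of [9].

**The horizon term.** After integration by parts along the horizon, this term is linear in $\delta g_{\mu\nu}$ and $\delta A_\mu$, with parity-odd first order coefficients. By the lemma, it vanishes for all stationary variations of an equilibrium configuration.

In equilibrium, $B$, $\Omega$, $E$ and $\nabla T$ can be chosen freely at a point, while $\mathcal V$ and $\sigma^{\mu\nu}$ vanish. Hence, for any odd Lagrangian,

$$
\int_{r=0}\Theta_{\rm odd}=\int\left[(c_1\delta A^\perp+c_2\gamma)\cdot\star\mathcal V-\tfrac12\tilde\eta_A\tilde\sigma^{\mu\nu}\delta g_{\mu\nu}\right]\mathrm{vol}. \tag{16}
$$

The three coefficients depend only on near-horizon data and thermodynamics.

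For (5), the gauge term contributes $W\delta\mathcal A\wedge\mathcal F$ to $\Theta_{\rm odd}$, and $\mathcal A=\hat A$ on the horizon. Adding the gravitational term from Appendix A gives

$$
\Theta_{\rm odd}\big|_{r=0}=W_h\,\delta\hat A\wedge d\hat A-8\pi^2C_h\,\delta(Tu)\wedge d(Tu)-\tfrac14sTC_h'\,\tilde\sigma^{\mu\nu}\delta g_{\mu\nu}\,\mathrm{vol}. \tag{17}
$$

Using (3), (4) and (13), we read off

$$
c_1=(1-\mu R_0)W_h,\qquad c_2=\mu c_1+8\pi^2T^2R_0C_h. \tag{18}
$$

**The response.** Write

$$
T_{\rm odd}^{\mu\nu}=\mathcal Eu^\mu u^\nu+2q^{(\mu}u^{\nu)}+\pi^{\mu\nu},\qquad J_{\rm odd}^\mu=\mathcal Nu^\mu+j^\mu,
$$

with $q,\pi,j$ transverse. The integrand on the left of (12) is then

$$
\mathcal Eh+\mathcal N\alpha+q\cdot\gamma+j\cdot\delta A^\perp+\tfrac12\pi^{\mu\nu}\delta g_{\mu\nu}.
$$

The variation of (14) is

$$
\int(B\,\delta M_B+\Omega\,\delta M_\Omega)\,\mathrm{vol}-\int\delta A\wedge d(M_Bu)-\int\delta u\wedge\left[M_BF+M_\Omega\,du+d(M_\Omega u)\right]. \tag{19}
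$$

By (13), $\delta M=h\,DM+\alpha\,\partial_\mu M$. Here $D=T\partial_T+\mu\partial_\mu$, and from now on $\partial_\mu$ means $\partial/\partial\mu$ at fixed $T$. It remains to compare coefficients.

### 4.1 Scalar mode

The terms in $h$ and $\alpha$ give

$$
\mathcal E=B\,(D-1)M_B+\Omega\,(D-2)M_\Omega,\qquad \mathcal N=B\,\partial_\mu M_B+\Omega\,(\partial_\mu M_\Omega-M_B).
$$

There is no trace in $\pi^{\mu\nu}$. Passing to the Landau frame absorbs $\mathcal E$ and $\mathcal N$ into $T$ and $\mu$. This shifts the pressure by $-P_\epsilon\mathcal E-P_\rho\mathcal N$, where $P_\epsilon=(\partial P_0/\partial\epsilon_0)_\rho$ and $P_\rho=(\partial P_0/\partial\rho)_{\epsilon_0}$. Therefore

$$
\begin{aligned}
\tilde\zeta_B&=P_\epsilon(D-1)M_B+P_\rho\,\partial_\mu M_B,\\
\tilde\zeta_A&=P_\epsilon(D-2)M_\Omega+P_\rho(\partial_\mu M_\Omega-M_B).
\end{aligned}\tag{20}
$$

### 4.2 Vector mode

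The terms in $\delta A^\perp$ and $\gamma$ give

$$
\begin{aligned}
j&=\star\left(\nabla M_B+M_B\dot u+c_1\mathcal V\right),\\
q&=\star\left(\nabla M_\Omega+2M_\Omega\dot u-M_BE+c_2\mathcal V\right).
\end{aligned}\tag{21}
$$

The Landau frame current is $j-R_0q$. We eliminate $\dot u$ with (4) and use

$$
\nabla M=(DM)\frac{\nabla T}{T}+T\,\partial_\mu M\,\nabla\frac{\mu}{T}.
$$

With $\tilde\sigma_h:=c_1-R_0c_2$, the result is

$$
\begin{aligned}
\tilde\sigma&=\tilde\sigma_h+2R_0M_B-2R_0^2M_\Omega,\\
\tilde\kappa&=T\left(\partial_\mu M_B-R_0\,\partial_\mu M_\Omega+R_0M_B-\tilde\sigma\right),\\
T\tilde\xi&=(D-1)M_B-R_0(D-2)M_\Omega .
\end{aligned}\tag{22}
$$

Equations (20) and (22) hold for every odd Lagrangian. They contain the four relations (1.8) of [5], under the identification

$$
(\tilde\chi_B,\tilde\chi_\Omega,\tilde\chi_E,\tilde\chi_T)=(\tilde\zeta_B,\ \tilde\zeta_A,\ \tilde\sigma+\tilde\kappa/T,\ \tilde\xi),\qquad f_\Omega=0.
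$$

We have derived these relations from the bulk equations without using an entropy current. The first line of (22) goes beyond them, since thermodynamics leaves $\tilde\sigma$ undetermined.

For the Chern–Simons couplings, (18) gives

$$
\tilde\sigma_h=(1-\mu R_0)^2W_h-8\pi^2T^2R_0^2C_h . \tag{23}
$$

Since $1-\mu R_0=sT/(\epsilon_0+P_0)$, this proves (1). At $\mu=\rho=0$ it reduces to the membrane value $W_h$ [2].

The result can also be written as a single integral. Equations (7), (8) and (15) imply

$$
2R_0(M_B-R_0M_\Omega)=\frac{1}{(\epsilon_0+P_0)^2}\int_0^\infty\Big[W(w^2)'-\tfrac12\rho^2C\Big(\frac{w^2}{\Sigma^2}\Big)'\Big]dr . \tag{24}
$$

On integrating by parts, the horizon term cancels $\tilde\sigma_h$, leaving

$$
\boxed{\ \tilde\sigma=W_\infty-\frac1{(\epsilon_0+P_0)^2}\int_0^\infty w^2\Big(W'-\frac{\rho^2}{2\Sigma^2}C'\Big)dr\ } \tag{25}
$$

Constant couplings give $\tilde\sigma=W$, as they must. When $C=0$, equations (23) and (24) express $\tilde\sigma$ as an average of $W$ with nonnegative weights, because $w'=\rho^2/(Z\Sigma)\ge0$. In that case $\inf_rW\le\tilde\sigma\le\sup_rW$.

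We can compare (25) with the probe limit. In the coordinates of [7], $\Sigma=r^2$, $\rho=2Q$ and $w=3M-4Q^2/r$. One integration by parts turns their Hall conductivity $\bar K_E$ into

$$
\bar K_E=\frac{2}{9M^2}\int_{r_H}^\infty w^2\Big(1-\frac{Q^2}{r^4}\Big)\theta'\,dr .
$$

This is (25) with $W=-2\theta$ and $C=-\theta$, after removing their overall power of the coupling. The common sign is a choice of orientation. The factor 2 appears because the perturbation equations of [7] contain twice the gauge coupling of the Lagrangian displayed there.

### 4.3 Tensor mode

The remaining term is $\pi^{\mu\nu}=-\tilde\eta_A\tilde\sigma^{\mu\nu}$. From (17),

$$
\tilde\eta_A=\tfrac12\,sT\,C'_h . \tag{26}
$$

This agrees with the known horizon formula [6,8], and with [7] for $C=-\theta$.

### 4.4 Temperature dependence

We now take a single pseudoscalar $\theta$, with $V,Z$ even in $\theta$ and $W,C$ odd:

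$$
W=W_1\theta+O(\theta^3),\qquad C=C_1\theta+O(\theta^3).
$$

Let $\mathcal J$ be its source, of dimension $\Delta_-$. By (15), $M_B$ and $M_\Omega$ have dimensions one and two. The scaling symmetry of the background equations then gives

$$
(D-1)M_B=-\Delta_-\mathcal J\frac{\partial M_B}{\partial\mathcal J},\qquad (D-2)M_\Omega=-\Delta_-\mathcal J\frac{\partial M_\Omega}{\partial\mathcal J}. \tag{27}
$$

*(i) Parity broken by a source.*

For a weak source in the symmetric phase, $M_B$ and $M_\Omega$ are linear in $\mathcal J$, while $P_\epsilon-\frac12$ and $P_\rho$ are $O(\mathcal J^2)$. Equations (20), (22) and (27) give, up to $O(\mathcal J^3)$,

$$
\tilde\zeta_B=-\tfrac12\Delta_-M_B,\qquad \tilde\zeta_A=-\tfrac14\Delta_-\ell,\qquad T\tilde\xi=-\Delta_-(M_B-R_0M_\Omega).
$$

In this regime the curl viscosity directly measures the angular momentum density.

There is also a simple low temperature relation, for a source of any strength. Suppose that $\rho\mu$ has a nonzero limit as $T\to0$, that $s,W_h,C_h$ remain bounded, and that the integrals (15) have limits. Then $\tilde\sigma_h\to0$ and $R_0\to1/\mu$, so

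$$
\tilde\sigma\ \longrightarrow\ \frac{2M_B}{\mu}-\frac{\ell}{\mu^2}. \tag{28}
$$

*(ii) Parity broken spontaneously.*

For $\mathcal J=0$, the right sides of (27) vanish and $P_0=\epsilon_0/2$. Hence, at every temperature,

$$
\tilde\xi=\tilde\zeta_A=\tilde\zeta_B=0. \tag{29}
$$

This is required by conformal invariance, and it rules out the divergence of $\tilde\xi$ reported in [7].

For the other coefficients, take $\mu>0$ and assume a nondegenerate second order transition, as in [7]. That is, the ordered branes bifurcate smoothly from the Reissner–Nordström brane, with amplitude $b=\theta_h>0$ and

$$
\theta=b\,\theta_1(r)+O(b^3),\qquad t:=1-\frac{T}{T_c}=\nu b^2+O(b^4),\qquad \nu>0 .
$$

Here $\theta_1>0$ is the lowest static mode at $T_c$. We allow full backreaction along this branch.

The symmetry $\theta\to-\theta$ makes the metric and gauge field even in $b$. It follows from (15) that

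$$
M_B=\mu\,b\,m_B(b^2),\qquad M_\Omega=\mu^2b\,m_\Omega(b^2),
$$

with $m_B,m_\Omega$ smooth. In particular, $\tilde\sigma$ and $\tilde\eta_A$ are $O(t^{1/2})$.

Scale invariance gives $T_c\propto\mu$, so $\mu\,\partial_\mu t=1-t$ and

$$
\mu\,\partial_\mu b=\frac{b}{2t}\left[1+O(t)\right].
$$

Substituting into (22),

$$
\tilde\kappa=\frac{T_c}{2\mu t}(M_B-R_0M_\Omega)+O(t^{1/2})
=\frac{T_c}{2\mu\sqrt\nu}\,(W_1I_W+C_1I_C)\;t^{-1/2}+O(t^{1/2}), \tag{30}
$$

where the following integrals are evaluated on the critical brane:

$$
I_W=\frac{1}{\epsilon_0+P_0}\int_0^\infty\theta_1\,a'w\,dr,\qquad I_C=-R_0\int_0^\infty\theta_1\,(k^2)'\,dr .
$$

The integrand of $I_W$ is positive, and $\theta_1$ and $\nu$ do not depend on $W$ or $C$. The exponent of $\tilde\kappa$ is therefore exactly $-1/2$, except on the single line $W_1I_W+C_1I_C=0$ in coupling space. On that line $\tilde\kappa=O(t^{1/2})$.

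The same argument applies in the probe limit, so the exponent $-3/2$ is excluded there too. This is consistent with the analytic expressions of [7], which contain only first derivatives of $\theta$ with respect to the mass and charge of the brane.

Combining (30) with (22) gives a relation between critical amplitudes in which $\nu$ and $\theta_1$ drop out:

$$
\tilde\sigma-\tilde\sigma_h=\frac{4\mu R_0}{T_c}\;t\,\tilde\kappa+O(t^{3/2}). \tag{31}
$$

## 5 Discussion and conclusion

Equations (15), (20), (22), (23) and (26) give all six parity-odd coefficients of the model (5). They require only the family of static black branes and are exact in the scalar amplitude and in both coupling functions. For a general odd Lagrangian, (20) and (22) remain valid, with $M_B,M_\Omega$ defined by (14) and $\tilde\sigma_h,\tilde\eta_A$ by (16). We have evaluated these quantities explicitly for the two Chern–Simons terms.

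The Hall conductivity is generally not a horizon quantity, but $\tilde\sigma-2R_0M_B+2R_0^2M_\Omega$ is. In (17), the gravitational term acts on the one-form $Tu$ just as the gauge term acts on $\hat A$. It gives the horizon a thermal Hall response, which reaches the electric current at nonzero density. This parallels the replacement rule for anomalous transport in odd bulk dimensions [16].

The divergence that remains at $T_c$ has a thermodynamic origin. In (21), it occurs only in the magnetization currents $\star\nabla M_B$ and $\star\nabla M_\Omega$. The magnetizations are proportional to the order parameter, and the derivative of the order parameter with respect to $\mu$ diverges as $t^{-1/2}$.

Our results are limited to classical gravity and to first order in derivatives. At $T_c$ itself the order parameter becomes a slow variable and must be retained. Extending (12) to that theory, and to second order in derivatives, are natural next problems.

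## Appendix A. The gravitational Chern–Simons term

The Pontryagin form is Weyl invariant, so we may use

$$
\hat G=G/\Sigma=2e^+e^-+e^ie^i,\qquad e^+=-u,\qquad e^-=\frac{dr}{\Sigma}+\tfrac12fu .
$$

At zeroth order, $de^+=de^i=0$ and $de^-=(k/\Sigma)\,dr\wedge u$. The only nonzero connection and curvature components are

$$
\omega^+{}_+=-\omega^-{}_-=-ku,\qquad \mathcal R^+{}_+=-\mathcal R^-{}_-=-k'\,dr\wedge u . \tag{32}
$$

All other components are $O(\partial)$, and $\mathcal R^+{}_+=d\omega^+{}_++O(\partial^2)$. A first order correction to $\omega^+{}_+$ contributes to the first order curvature only through terms containing $dr$. These drop out of $\mathcal R\wedge\mathcal R$, and also out of pullbacks to constant $r$. Thus, to first order,

$$
\mathrm{tr}\,\mathcal R\wedge\mathcal R=2\,d(ku)\wedge d(ku)=-2(k^2)'\,\Omega\;dr\wedge\mathrm{vol}.
$$

Next we vary $-\frac12C\,\mathrm{tr}\,\mathcal R\wedge\mathcal R$, using

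$$
\delta\,\mathrm{tr}\,\mathcal R\wedge\mathcal R=2\,d\,\mathrm{tr}(\delta\Gamma\wedge\mathcal R),\qquad \mathrm{tr}(\delta\Gamma\wedge\mathcal R)=\nabla_b\delta\hat G_{ac}\,e^c\wedge\mathcal R^{ba}.
$$

Two integrations by parts give

$$
\Theta_C=-C\,\mathrm{tr}(\delta\Gamma\wedge\mathcal R)+\iota_b\left(dC\wedge\delta\hat G_{ac}\,e^c\wedge\mathcal R^{ba}\right), \tag{33}
$$

where $\iota_b$ is contraction with the frame vector $e_b$.

**First term.** On a surface of constant $r$, the curvature is $O(\partial)$, so $\delta\Gamma$ is needed only at zeroth order. It differs from $\delta\omega$ by the covariant derivative of the matrix $\Lambda$ defined by $\delta e^a=\Lambda^a{}_be^b$. The difference contributes a multiple of $C\,d\,\mathrm{tr}(\Lambda\mathcal R)$, which is $O(\partial^2)$ on this surface. By (32), the first term is

$$
-2C\,\delta(ku)\wedge d(ku).
$$

Setting $k_h=2\pi T$ gives the second term of (17).

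**Second term.** On the horizon, $dr=\Sigma_he^-$ and $e_+=u^\mu\partial/\partial x^\mu$. Only $b=-$ survives the pullback, and $\mathcal R^{-a}=\mathcal R_+{}^a$. The variation preserves the generator, so $\delta\hat G_{++}=\delta\hat G_{+i}=0$.

For $a=+$, this leaves only $c=-$. The resulting term contains the pullbacks of both $dC$ and $\mathcal R$, and is second order. For $a=-$, the curvature $\mathcal R_{++}$ vanishes.

For $a=i$, the curvature is first order, so $dC$ may be replaced by $\Sigma_hC_h'e^-$. We are left with

$$
\Sigma_hC'_h\,\delta g_{ij}\,e^j\wedge\mathcal R_{+i}=-\Sigma_hC_h'\,\delta g_{ij}\,\epsilon_{jl}\,\hat R_{+i+l}\;\mathrm{vol}.
$$

In the metric $\hat G$, the horizon has induced metric $\Delta_{\mu\nu}$ and inaffinity $2\pi T+O(\partial)$. Its second fundamental form is $K_{il}=\frac12(\sigma_{il}+\delta_{il}\nabla\!\cdot\! u)$. The evolution equation of the null congruence,

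$$
\nabla_+K_{il}=2\pi T\,K_{il}-K_{ij}K_{jl}-\hat R_{+i+l}+O(\partial^2),
$$

gives $\hat R_{+i+l}=2\pi T\,K_{il}$ at first order. The trace of $K$ drops out against $\epsilon_{jl}\delta g_{ij}$, leaving

$$
-\pi T\,\Sigma_hC_h'\,\tilde\sigma^{ij}\delta g_{ij}\,\mathrm{vol}.
$$

With $s=4\pi\Sigma_h$, this is the last term of (17).

**Behavior at infinity.** At large $r$, $k=O(r^{-2})$, the first order connection is bounded, and the pulled-back curvature is $O(k)$. The first term of (33) is therefore $O(r^{-4})$. The second is $O(\Sigma kC')+O(\Sigma k'\,\nabla C)$. Both vanish at the boundary.

## Appendix B. A check from linear response

Equation (25) can be checked without (12). Use static time $x^0$, set $U=\Sigma f$, and consider spatially homogeneous perturbations

$$
ds^2=-U(dx^0)^2+\frac{dr^2}{U}+\Sigma\,(dx^i+\mathcal B^i)^2,\qquad \mathcal A=a\,dx^0+a_i(dx^i+\mathcal B^i).
$$

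Here $\mathcal B^i$ are one-forms on the $(x^0,r)$ plane, with $d\mathcal B^i=H_i\,dr\wedge dx^0$. The even quadratic Lagrangian is

$$
\tfrac12\Sigma^2H_i^2+\rho\,a_iH_i-\tfrac12Z\left(Ua_i'^2-\dot a_i^2/U\right).
$$

In the metric $\hat G$, the boost connection acquires the term $\pm\frac12\Sigma H_i\,dx^i$. The odd bulk Lagrangian, after integration by parts, is therefore

$$
\tfrac12\epsilon_{ij}\left(W'a_i\dot a_j-\tfrac12C'\Sigma^2H_i\dot H_j\right).
$$

At small nonzero frequency, the equation for $\mathcal B^i$ gives $H_i=-\rho a_i/\Sigma^2$ at leading order. Keeping the odd terms to first order in frequency,

$$
(ZUa_i')'-\frac{\rho^2}{\Sigma^2}a_i-\frac ZU\ddot a_i+\mathcal W\,\epsilon_{ij}\dot a_j=0,\qquad \mathcal W=W'-\frac{\rho^2C'}{2\Sigma^2}.
$$

By (7), the regular zero-frequency solution is $a_i=A_i\,w/w(\infty)$. Its parity-odd correction $\bar a_i$ obeys

$$
\left[ZU(w\bar a_i'-w'\bar a_i)\right]'=\frac{\mathcal Ww^2}{w(\infty)}\,\epsilon_{ij}E_j,\qquad E_j=-\dot A_j .
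$$

The bracket vanishes at the horizon at this order, and $\bar a_i(\infty)=0$. Integrating and inserting the result into

$$
J_i=-ZUa_i'\big|_\infty+W_\infty\epsilon_{ij}E_j
$$

reproduces (25).
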